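# Scale Invariant Solutions of the Toda Equation and Conical Half BPS Geometries in M-Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Half BPS geometries of M-theory are governed by the continuous Toda equation, with boundary conditions set by droplets in a plane. We classify the scale invariant solutions. Every pattern of finitely many wedges or logarithmic spirals carries exactly one, up to a trivial rescaling, and it is the only solution of polynomial growth with that pattern. Its scaling exponent is not fixed by dimensional analysis. For one wedge the exponent takes each value in (1/2, 1) exactly once as the angle varies, with 2/3 for the PP-wave. We compute its asymptotics for thin wedges. These solutions give the universal geometry at corners and crossings of droplets, and for generic angles they are not algebraic.

## 1 Introduction

The half BPS sector is one of the few parts of the AdS/CFT correspondence [1] in which fully back-reacted geometries can be described. Lin, Lunin and Maldacena (LLM) [2] labelled them by droplets in a plane. In IIB theory the geometry follows from a linear equation. In M-theory one must solve the three dimensional Toda equation.

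Most known M-theory solutions have an extra isometry, which allows Ward's transformation [3] to an electrostatic problem [4, 5]. Some explicit solutions without it are known for the related AdS₅ problem [6]. A solution with both a translation and a scaling symmetry was studied in [8].

Ganjali [7] proposed to study scale invariant solutions. He derived a cubic equation for them and showed that the PP-wave is an example. The coefficients of this cubic contain derivatives of the unknown function, so it does not decide which solutions exist. In this paper we decide this, with the LLM boundary conditions imposed.

The main tool is a boundary Harnack principle for the Toda equation whose constants do not depend on the droplets. Dirichlet problems for the Toda equation over closed surfaces were solved by Li and Liu [11] and by Chang and Liu [12]. Comparison through Kato's inequality, comparison with rescaled solutions, and lifting a degenerate boundary to higher dimension all appear in [12]. Our iteration over shrinking boundary layers is modelled on De Silva and Savin [13]. A linear analogue of our uniqueness theorem is due to Benedicks [14].

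Section 2 reviews the LLM geometry and formulates the problem. Section 3 proves the classification. Section 4 treats the PP-wave, wedges, corners and topology change.

## 2 Review of LLM Geometry

### 2.1 LLM Geometry in IIB Theory

Here the geometry is fixed by a Poisson integral of the droplets over the plane y = 0. If the droplets form a cone, this integral is invariant under (x, y) → (ℓx, ℓy), whatever the angles are. Hořava and Shepard [9] used two opposite quadrants to describe topology change. The local geometry at a cusp was found in [10]. Both works rely on linearity.

### 2.2 LLM Geometry in M-Theory

Let z = x₁ + ix₂, let Δ be the Laplacian in z, and let u = e^D. The metric is [2]

$$ds^2=-4e^{2\lambda}(1+y^2e^{-6\lambda})(d\tau+V)^2+\frac{e^{-4\lambda}(dy^2+u|dz|^2)}{1+y^2e^{-6\lambda}}+4e^{2\lambda}d\Omega_5^2+y^2e^{-4\lambda}d\Omega_2^2, \tag{1}$$

with $e^{-6\lambda}=D_y/[y(1-yD_y)]$ and $V_i=\frac12\epsilon_{ij}\partial_jD$. The function D obeys

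$$\Delta D+u_{yy}=0. \tag{2}$$

The metric has the right signature when 0 < yD_y < 1. By a *solution* over a plane domain we mean a smooth solution of (2), for all y > 0, with

$$0\le yD_y\le 1. \tag{3}$$

It has *polynomial growth* if u(z,1) ≤ C(1+|z|)^N for some C and N. The LLM conditions at y = 0 are

$$D\sim\log y\ \text{ on the M5 region},\qquad D\text{ finite},\ D_y=0\ \text{ on the M2 region}. \tag{4}$$

We use a weak form of (4). By (3),

$$\min(1,t)\le u(z,ty)/u(z,y)\le\max(1,t), \tag{5}$$

and the limit $u_0=\lim_{y\to0}u$ exists. For a test function φ(z),

$$\int\varphi\,u_y(\cdot,y)=\int\varphi\,u_y(\cdot,y_1)+\int_y^{y_1}\!\!\int D\,\Delta\varphi . \tag{6}$$

By (5), D is integrable up to y = 0. Hence $u_y\,d^2z$ converges to a measure μ ≥ 0, and $\|u(\cdot,y)-u_0\|_{L^1_{\rm loc}}\le Cy$. Up to constants, u₀ and μ are the densities of M2 and M5 flux.

A *pattern* is a closed set E whose boundary lies in a countable union of rectifiable curves. A solution *has pattern E* if

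$$u_0=0\text{ a.e. on }E,\qquad \mu=0\text{ outside }E .$$

The conditions (4) imply this, with E the M5 region. Section 3.3 proves the converse.

The functions F₁ = u_y and F₂ = u − yu_y are nonnegative by (3). Differentiating (2), and putting t = y^j, gives

$$j^2y^{2j-2}\,\partial_t^2F_j+\Delta(F_j/u)=0,\qquad j=1,2. \tag{7}$$

Equations (2) and (3) are preserved by conformal maps $u\to|f'|^2u(f(z),y)$. They are also preserved by the rescaling

$$u^{[s]}(z,y)=e^{2s}u(z,e^{-s}y),\qquad 1\le\partial_sD^{[s]}\le2, \tag{8}$$

which keeps the pattern and only multiplies (1) by a constant.

We call a solution over ℂ *scale invariant* if, for some complex ω with real part a,

$$u(\ell^{\omega}z,\ell y)=\ell^{2-2a}u(z,y)\qquad\text{for all }\ell>0. \tag{9}$$

In the coordinate $z'=z^{1/\omega}$ this is the condition D′(ℓz′, ℓy) = D′(z′, y) of [7]. We use z because the solution is then smooth over z = 0. There (9) gives

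$$yD_y(0,y)=2-2a, \tag{10}$$

so 1/2 ≤ a ≤ 1. By (5) and (9), every scale invariant solution has polynomial growth.

Write ω = a(1+iκ). The M5 region is invariant under z → ℓ^ω z. If it has finitely many edges, it is therefore empty, the whole plane, or a *cone*

$$E=\{0\}\cup\{z:\ \arg z-\kappa\log|z|\in I\}.$$

Here I ≠ S¹ is a nonempty finite union of closed arcs of positive length. For κ = 0 a cone consists of wedges, and otherwise of spiral arms.

## 3 Scale Invariant Solutions of the Toda Equation

**Theorem 1.** *Let E be a cone.*

1. *There is a scale invariant solution u_E with pattern E. Its exponent satisfies 1/2 < a(E) < 1. It obeys 0 < yD_y < 1, and it obeys (4) away from ∂E.*
2. *Every solution over ℂ with pattern E and polynomial growth equals $u_E^{[s]}$ for some s. In particular this holds for every scale invariant one.*
3. *The exponent is continuous in κ and in the endpoints of the arcs. If E₁ ⊊ E₂ are cones, then a(E₁) > a(E₂).*

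Below, B_r is the disc of radius r about the origin, and c and C are positive constants. We use the standard elliptic estimates in [15].

### 3.1 Interior Estimates

In this subsection a solution need only be defined for 0 < y < T.

**Lemma 2.** *Let u be a solution over B_r with T > 1. Suppose that u(·,1) ≤ Λ, and that u(z₀,1) ≥ 1 for some |z₀| ≤ r/2. Then D and its derivatives are bounded on each compact set in terms of Λ, r and that set.*

*Proof.* Take φ ≥ 0 smooth, supported in (1/2, 1), with integral one. Put G = ∫φ(y)D dy. By (5) and (2),

$$|G-D(\cdot,1)|\le\log2,\qquad |\Delta G|=\Big|\int\phi''u\,dy\Big|\le C\Lambda .$$

Harnack's inequality for log Λ − G ≥ 0 bounds G from below, and then (5) bounds D. So div(∇_zD, uD_y) = 0 is locally uniformly elliptic, and the De Giorgi and Schauder estimates apply. ∎

Suppose solutions converge locally smoothly in y > 0. By (6), μ converges weakly and u₀ converges in $L^1_{\rm loc}$. Write E_k → E if E∖E_k tends locally to zero in area, and each compact set disjoint from E is eventually disjoint from E_k. A limit of solutions with patterns E_k → E then has pattern E.

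Let $M(R,y)=\max_{|z|\le R}u(z,y)$. By (5), the equation R²M(R,Y) = Y² has a unique root Y = Y(R), for small R if T is finite. This root is continuous and increasing in R. Define

$$u_R(z,y)=R^2\,Y(R)^{-2}\,u(Rz,Y(R)y).$$

This is a solution with $\max_{|z|\le1}u_R(z,1)=1$, and

$$u_R(\cdot,1)\le \big[Y(tR)/(tY(R))\big]^2\quad\text{on }B_t,\quad t\ge1. \tag{11}$$

Near the origin cy ≤ u ≤ C. So cR² ≤ Y(R) ≤ CR for R up to some R₀.

**Lemma 3.** *For R ≤ tR ≤ R₀ one has Y(tR) ≤ Ct³Y(R). The constant depends only on R₀ and the bounds just stated.*

*Proof.* Let R\* maximize Y(r)/r³ on [R, R₀]. We claim that

$$Y(R)\ge c\,(R/R^*)^2\,Y(R^*).$$

If 2R\* > R₀, this follows from the stated bounds. Otherwise Y(2R\*) ≤ 8Y(R\*). Then (11), Lemma 2 and (5) give $u_{R^*}(0,y)\ge cy$ for y ≤ 1, and the claim follows from the definition of Y. Consequently

$$\frac{Y(tR)}{(tR)^3}\le\frac{Y(R^*)}{R^{*3}}\le\frac{Y(R)}{cR^3}.\qquad∎$$

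Thus u_R(·,1) ≤ Ct⁴ on B_t. Every sequence R → 0 has a subsequence along which u_R converges to a solution over ℂ of polynomial growth. We call such a limit a *blow-up*.

**Lemma 4.** *The measure μ vanishes on every rectifiable curve.*

*Proof.* Move any given point to the origin, and let μ_R be the measure of u_R. Then

$$\mu(\bar B_R)/R=M(R,Y(R))^{1/2}\,\mu_R(\bar B_1).$$

The last factor is bounded. Also M(R,y) decreases to a limit M₀ as (R,y) → 0.

If M₀ = 0, the right side tends to zero. If M₀ > 0, a blow-up is at most 1 everywhere and equals 1 at an interior point. By the strong maximum principle it is constant, so $\mu_R(\bar B_1)\to0$ along the subsequence.

Hence $\liminf\mu(\bar B_R)/R=0$ at every point. On a rectifiable curve, the lower derivative of μ with respect to length is therefore zero. The differentiation lemma [16, Lemma 2.13] shows that the curve has μ-measure zero. ∎

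### 3.2 A Boundary Harnack Principle

**Lemma 5.** *Let d = δ^{1/8}. Let u and ũ be solutions over the disc |z − z₀| < 3d, with patterns E ⊃ Ẽ. Suppose one of them, called û, satisfies |log û(·,1)| ≤ Λ. Suppose that v = (D − D̃)₊ obeys*

$$v=0\ \text{ for }\delta\le y\le1,\qquad v\le K\log(e/y)\ \text{ for }y\le1 .$$

*If δ ≤ δ₀(Λ), then v(z₀,y) ≤ δK for δ/2 ≤ y ≤ 1.*

*Proof. Step 1: the boundary term.* Let w = (u − ũ)₊. Kato's inequality gives

$$\Delta v+w_{yy}\ge0 \tag{12}$$

in distributions. For a test function φ ≥ 0 put m(y) = ∫φw. By (12), m″ is bounded below by an integrable function, so m′(0+) exists in [−∞, ∞). We show that m′(0+) ≥ 0.

Let Z be the closure of the complement of Ẽ. Outside Z we have u₀ = 0 a.e., so w(z,0) = 0. On Z we use that u increases with y. This gives, almost everywhere,

$$w(z,y)-w(z,0)\ge-\big(\tilde u(z,y)-\tilde u_0(z)\big)1_Z .$$

The densities (ũ − ũ₀)/y converge weakly to $\tilde\mu$. The set Z is closed, and $\tilde\mu(Z)=0$ by Lemma 4. Hence m′(0+) ≥ 0.

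*Step 2: decay of the vertical integral.* Put $\epsilon=e^{-1/\sqrt\delta}$ and L = log(1 + 1/ε) ≤ 2/√δ. Define g by

$$g(0)=2\delta L,\qquad g'(0)=0,\qquad g''=-1/(y+\epsilon).$$

Then δL ≤ g ≤ 2δL on [0, δ], and g > 0 on [0, 2δ).

Since ũ ≥ u at y = 1, we have ũ ≥ cy for y ≤ 1. Hence w ≥ ũv ≥ cyv. Multiply (12) by g, integrate in y, and use Step 1. The function $W=\int_0^\delta gv\,dy$ satisfies

$$\Delta W\ge\int_0^\delta\frac{w\,dy}{y+\epsilon}\ge c\int_0^\delta v\,dy-c\int_0^\delta\sqrt{\epsilon/y}\;v\,dy\ge k^2W-CK\sqrt\epsilon ,$$

where $k^2=c/(2\delta L)\ge c\,\delta^{-1/2}/4$. Also W ≤ CδLK.

On each disc of radius d, compare W with a constant plus a multiple of cosh kx₁ + cosh kx₂, centred on that disc. Since $kd\ge c\,\delta^{-1/8}$, we obtain

$$\int_0^\delta v\,dy\le CK\exp(-c\,\delta^{-1/8})\qquad\text{for }|z-z_0|<2d. \tag{13}$$

*Step 3: the pointwise bound.* By (3), |yv_y| ≤ 1, so v ≤ log 4 for δ/4 ≤ y ≤ 2δ. We have w = ũ(e^v − 1) = u(1 − e^{−v}). In this range of y, (12) therefore reads

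$$\Delta v+(Av_y+Bv)_y\ge0,\qquad \hat u/4\le A\le4\hat u,\quad |B|\le C\hat u/\delta .$$

With φ as in Lemma 2, put G = ∫φ(t) log û(z,δt) dt. Then |G| ≤ C log(1/δ) and |ΔG| ≤ Cδ⁻². So |∇G| ≤ Cδ⁻¹ log(1/δ) near z₀. It follows that, for |z − z₀| ≤ δ² and δ/4 ≤ y ≤ 2δ, û is within a constant factor of h = û(z₀,δ). Note that cδ ≤ h ≤ C.

Fix y₀ in [δ/2, δ]. Rescale the ellipsoid with centre (z₀,y₀) and semi-axes δ², δ², δ²√h to the unit ball. The inequality for v becomes uniformly elliptic, with bounded coefficients. The local maximum principle [15, Theorem 8.17] and (13) give

$$v(z_0,y_0)^2\le C\delta^{-7}\!\int v^2\le CK^2\delta^{-7}\log(1/\delta)\exp(-c\,\delta^{-1/8}).$$

For small δ this is at most δ²K². ∎

Given two solutions, (8) defines a function σ(z,y) by

$$u_2(z,y)=u_1^{[s]}(z,y)\quad\text{at }s=\sigma(z,y).$$

It satisfies |σ| ≤ |D₂ − D₁| ≤ 2|σ|.

**Proposition 6.** *Let u₁ and u₂ be solutions over B₂ with patterns E₁ ⊂ E₂, and let |D₂(·,1)| ≤ Λ. Let S and S_δ be the suprema of σ over B_{3/2} × (0,1] and B_{3/2} × [δ,1]. For all sufficiently small δ, depending only on Λ,*

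$$\sup_{B_1\times(0,1]}\sigma\le S_\delta+2\delta\min\{1,\,2(S-S_\delta)\}. \tag{14}$$

*If instead E₂ ⊂ E₁, the same holds for −σ.*

*Proof.* Let K be the minimum in (14). Put

$$\delta_k=2^{-k}\delta,\qquad r_{k+1}=r_k-3\delta_k^{1/8},\qquad s_{k+1}=s_k+\delta_kK,$$

with r₀ = 3/2 and s₀ = S_δ. For small δ, every r_k exceeds 1. We show by induction that σ ≤ s_k on $B_{r_k}\times[\delta_k,1]$.

Assume this for k. Then $v=(D_2-D_1^{[s_k]})_+$ is at most log₊(δ_k/y) by (3), and at most 2(S − S_δ) by (8). So v ≤ K log(e/y). Lemma 5 gives v ≤ δ_kK on the next region, and (8) completes the step.

Letting k → ∞ proves (14). For −σ, use $v=(D_1^{[-s_k]}-D_2)_+$. ∎

**Corollary 7.** *Let u₁ and u₂ have the same pattern, with |D_i(·,1)| ≤ Λ on B₄. Put Q_r = B_r × (0,r]. There are C and ϑ < 1, depending only on Λ, such that*

$$\sup_{Q_2}|\sigma|\le C,\qquad \operatorname*{osc}_{Q_1}\sigma\le\vartheta\operatorname*{osc}_{Q_2}\sigma .$$

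*Proof.* Fix δ ≤ 1/8 for which (14) holds. The first bound follows from (5) and from (14) on unit discs centred in B₂.

Let σ₊ and σ₋ be the supremum and infimum of σ on Q₂. Suppose σ(0,1) ≤ (σ₊ + σ₋)/2; the other case is symmetric. The function $\gamma=D_1^{[\sigma_+]}-D_2\ge0$ is comparable to σ₊ − σ, and it solves

$$\Delta\gamma+(\bar u\gamma)_{yy}=0,\qquad \bar u=\int_0^1e^{D_2+t\gamma}dt . \tag{15}$$

The interior Harnack inequality gives σ₊ − S_δ ≥ c(σ₊ − σ₋). By (14), σ ≤ (S_δ + σ₊)/2 on Q₁. ∎

### 3.3 Existence and Uniqueness

**Proposition 8.** *For every pattern E there is a solution over ℂ of polynomial growth, unique up to (8). When normalized by M(1,1) = 1, it depends continuously on E.*

*Proof. Uniqueness.* Let u₁ and u₂ be two such solutions. By (5), their functions Y_i(R) tend to infinity and grow at most polynomially. Applying this to Y₁Y₂, we find R_k → ∞ with Y_i(8R_k) ≤ CY_i(R_k) for both i.

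By (11) and Lemma 2, the pairs $(u_i)_{R_k}$ satisfy the hypothesis of Corollary 7 with one Λ. The function σ of such a pair is σ(R_kz, Y₂(R_k)y) plus a constant. The first bound of the corollary shows that σ has finite oscillation on the whole half-space. The second shows that this oscillation is at most ϑ times itself. So σ is constant.

*Existence.* For small R, regard $E'=(RE)\cap\bar B_1$ as a subset of the square torus 𝕋 of side 4. Choose a smooth χ with 0 ≤ χ ≤ 1 that equals 1 on E′ and vanishes at distance more than ε from E′. On 𝕋 × [ε,1] consider (2) with

$$D=0\ \text{ at }y=1,\qquad \epsilon D_y=\chi\ \text{ at }y=\epsilon .$$

Both D and D − log y satisfy elliptic equations without zeroth order term. The maximum principle and Hopf's lemma give log y ≤ D ≤ 0. The same bounds hold with tχ in place of χ, for 0 ≤ t ≤ 1. The problem is thus uniformly elliptic, and the Leray–Schauder theorem with the standard conormal estimates [15, 17] gives a smooth solution.

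At y = ε and y = 1 we have F₁, F₂ ≥ 0. By (7) and Kato's inequality, the integral over 𝕋 of the negative part of F_j is convex in y^j. It vanishes at both ends, so it vanishes identically. This proves (3).

The integral $\int_{\mathbb T}u_y$ is independent of y and at most 16. Since u = εu_y on E′ at y = ε, we get $\int_{E'}u(\cdot,y)\le16y$. Now let ε → 0 along a subsequence. The limit satisfies y ≤ u ≤ 1 and has u₀ = 0 a.e. on E′. By (6), it has μ = 0 outside E′.

The rescaled solution u_R has pattern E over B_{1/R}. Lemma 3 holds with R₀ = 1/2 and a universal constant. Letting R → 0, we obtain a solution with pattern E, with M(1,1) = 1, and with M(t,1) ≤ Ct⁴ for t ≥ 1.

*Continuity.* The last bound is independent of E. So continuity follows from Lemma 2 and uniqueness. ∎

We next recover (4) for any solution with pattern E.

On a disc outside E, compare u with the solution 1. Corollary 7 shows that D is bounded. Since u_y ≥ 0 and μ = 0 there, the boundary terms in the energy estimate tend to zero. So the even reflection of D is a bounded weak solution, and it is smooth.

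On a disc inside E, compare u with the solution y. Then f = u/y is bounded above and below. With y = |ξ|²/4 and ξ ∈ ℝ⁴, equation (2) becomes Δ log f + Δ_ξ f = 0. The set ξ = 0 has codimension four and is removable. So f is smooth up to y = 0, and (4) holds.

### 3.4 Proof of Theorem 1

Let u be the solution of Proposition 8. For each real t, the solution $e^{2t}u(e^{(1+i\kappa)t}z,y)$ has the same pattern and polynomial growth. By uniqueness it equals $u^{[s(t)]}$.

The function s(t) is continuous and additive, hence linear. Evaluating at z = 0 and using (8) gives s(t) = t/a with 1/2 ≤ a ≤ 1. This is (9). We normalize u_E by $u_E(0,y)=y^{2-2a}$.

By (7) and the strong maximum principle, each F_j is either positive or identically zero. If F₁ ≡ 0, then u₀ > 0 on E. If F₂ ≡ 0, then μ has positive density outside E. Both are impossible. So 0 < yD_y < 1, and (10) gives 1/2 < a < 1. This proves parts 1 and 2.

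Continuity of a follows from Proposition 8 and (10). Now let E₁ ⊂ E₂ be cones. They have the same κ, because spirals of different pitch cross. Proposition 6 bounds σ from above on Q₁. At z = 0 this says $y^{2-2a_2}\le Cy^{2-2a_1}$ for y ≤ 1, so a₂ ≤ a₁.

Suppose a₁ = a₂. Then σ is invariant under the scaling (9), so its supremum over Q₁ is its supremum S over the half-space. Now (14) gives S ≤ S_δ + 4δ(S − S_δ), hence S = S_δ. The supremum is therefore attained at a point with y > 0. The strong maximum principle for (15) gives $u_{E_2}=u_{E_1}^{[S]}$, and (4) gives E₁ = E₂. ∎

## 4 Some Families of Solutions

In this section κ = 0.

### 4.1 PP-Wave and Wedge Solutions

The PP-wave [2, 7] is the positive root of

$$u^3-x_2u^2=y^2/2 .$$

It has yD_y = y²/(u³ + y²), pattern {x₂ ≤ 0} and exponent 2/3. By Theorem 1 it is, up to (8), the only solution of polynomial growth with a half-plane droplet.

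Let a(β) be the exponent of a single M5 wedge of angle β. As β → 0 the pattern tends to a ray, whose solution is constant. As β → 2π it tends to ℂ, whose solution is y. Theorem 1, Proposition 8 and (10) give:

**Corollary 9.** *The function a(β) is a decreasing homeomorphism from (0, 2π) onto (1/2, 1), with a(π) = 2/3.*

This shows how the cubic equation of [7] must be read. Its derivation uses only the definitions of the two auxiliary functions, so it is an identity and does not restrict D. In the variables η + iζ = z′/y of [7], the wedge solution behaves near the origin as

$$e^{D'}\sim a^2(\eta^2+\zeta^2)^{a-1}.$$

An algebraic function has a rational leading exponent along a generic ray. By Corollary 9, a(β) is irrational for all but countably many β. For these angles e^{D′} satisfies no nontrivial polynomial equation, of any degree, with coefficients rational in η and ζ.

### 4.2 Thin M5 and M2 Wedges

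**Theorem 10.** *Fix n distinct rays. If E consists of wedges of angles β_i → 0 centred on these rays, then*

$$1-a\sim\sum_i\frac1{2\log(1/\beta_i)} .$$

*If the complement of E consists of wedges of angles α_i → 0 centred on them, then*

$$a-\frac12\sim\frac{\pi}{96}\sum_i\alpha_i^3 .$$

*Proof.* Put j = 1 in the first case and j = 2 in the second. By Proposition 8, $u_E\to y^{j-1}$. Let ε = F_j(0,1), which is 2 − 2a for j = 1 and 2a − 1 for j = 2. The boundary value ν of F_j is μ for j = 1 and u₀d²z for j = 2. We compute ν in two ways.

*Step 1: the linearized field.* By Harnack's inequality, F_j/ε converges along a subsequence to a positive solution F of (7) with $u=y^{j-1}$. It satisfies $F(0,y)=y^{2j-3}$.

To pass to the limit in the boundary values, take $\varphi=(r^2-|z|^2)_+^4$, which obeys Δφ ≥ −Cφ. Put m = ∫φF_j/ε and t = y^j. From (7) and u ≥ cy we get

$$t\,m_{tt}\,dt\le Cm\,dy .$$

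Taylor's formula at t = 1 gives $m(y)\le C+C\int_y^1m$. By Gronwall's inequality, m is uniformly bounded on (0,1].

For any test function ψ, the integral N = ∫ψF_j/ε then satisfies t|N_tt| dt ≤ C dy. Hence N(0) = N(t) − tN_t(t) + O(y), uniformly along the sequence. So ν/ε converges to the boundary value ν_∞ of F.

By (9), $\nu(RA)=R^{j/a}\nu(A)$. Thus ν_∞ is carried by the n rays, and on the i-th ray it equals $\nu_i\,r^{3j-3}dr$ for some ν_i ≥ 0.

For j = 1, F is a positive harmonic function in the half-space. For j = 2, put y = |ξ|²/4 with ξ ∈ ℝ⁶. Then F/y² is positive and harmonic in ℝ⁸ outside the plane ξ = 0. The Herglotz and Riesz representations [18] give, respectively,

$$F=\frac{y}{2\pi}\int\frac{d\nu_\infty(z')}{(|z-z'|^2+y^2)^{3/2}}+C_0y,\qquad F=\frac{32y^2}{\pi}\int\frac{d\nu_\infty(z')}{(|z-z'|^2+4y)^3}+C_0y^2 .$$

Setting z = 0 and using $F(0,y)=y^{2j-3}$, we find C₀ = 0 and

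$$\sum_i\nu_i=2\pi\quad(j=1),\qquad\sum_i\nu_i=\pi/2\quad(j=2). \tag{16}$$

*Step 2: the strips.* In the coordinate log z each wedge is a strip. The strip solutions are the NS5 and D2 solutions of Lin and Maldacena [4], obtained by Ward's transformation. Let x be the transverse coordinate and 0 < θ < π.

For the M5 strip |x| ≤ β/2, take k = log(1/β) and

$$x=\tfrac\beta2I_0(k\rho)\cos\theta,\qquad y=\tfrac\beta2\,\rho\,I_1(k\rho)\sin\theta,\qquad u=\rho^2 .$$

The curves of constant ρ are nested half-ellipses filling the half-plane. Differentiating at fixed x gives

$$0<yD_y\le 2I_1(k\rho)/\big(k\rho I_0(k\rho)\big)<1 .$$

As β → 0 the ellipses collapse for ρ < 1 and escape for ρ > 1, so u → 1. On the strip u/y → 4/(βk sin θ) as y → 0. The mass of ν per unit length is therefore 2π/log(1/β).

For the M2 strip |x| < α/2, put f = 1 + r arctan r and h = ½[r + (1+r²) arctan r], so that h′ = f and 2h = (1+r²)f′. Take

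$$x=\tfrac\alpha2f\cos\theta,\qquad y=\tfrac{\pi\alpha^2}{16}h\sin^2\theta,\qquad u=\big(\tfrac{\pi\alpha}8\big)^2(1+r^2)\sin^2\theta .$$

The curves of constant r > 0 are nested parabolic arcs filling the half-plane. With Θ = 2cot²θ · f′/f,

$$yD_y=\frac{2r/(1+r^2)+\Theta}{f/h+\Theta}\in(0,1),$$

because (1+r²)f − 2rh = 1. As α → 0, u → y. On the strip u₀ = (πα/8)²(1 − 4x²/α²), so the mass of ν per unit length is π²α³/96.

*Step 3: matching.* Work in the coordinate log z, near the point of the i-th ray with |z| = 1. There u_E and the strip solution have the same pattern. They converge to $|z|^2y^{j-1}$ and $y^{j-1}$ respectively.

Take a disc of small radius 2b about this point and rescale it to B₂, rescaling y by b^j. Apply (14) to σ and to −σ, with δ arbitrarily small. On the disc of radius b this gives

$$|\sigma|\le Cb+o(1)\qquad\text{for all }0<y\le b^j .$$

The density of ν is lim u/y on the M5 region for j = 1, and u₀ for j = 2. The edges carry no mass, by Lemma 4. So the two measures ν agree on this disc up to a factor 1 + O(b) + o(1). Letting b → 0 after taking the limit, we get

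$$\nu_i=\lim\frac{2\pi}{\varepsilon\log(1/\beta_i)}\quad(j=1),\qquad\nu_i=\lim\frac{\pi^2\alpha_i^3}{96\,\varepsilon}\quad(j=2).$$

Substituting in (16) proves both formulas along the subsequence. Every sequence has such a subsequence, so the theorem follows. ∎

### 4.3 Corners and Topology Change

The solutions u_E govern the local geometry of every droplet with a corner, whatever the rest of the configuration is.

**Theorem 11.** *Let u be a solution near the origin with pattern E′, and suppose that E′/R tends to a cone E as R → 0. Then u_R converges to a rescaling of u_E, and*

$$yD_y(0,y)\to2-2a(E)\qquad\text{as }y\to0 .$$

*If E′ = E near the origin, there are s and γ > 0 such that, uniformly down to y = 0,*

$$u=u_E^{[s]}\,\Big(1+O\big((|z|^{1/a}+y)^\gamma\big)\Big).$$

*Proof.* Every blow-up has pattern E, polynomial growth and M(1,1) = 1. Theorem 1 determines it uniquely, so the whole family u_R converges. The limit of yD_y follows from (10).

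If E′ = E near the origin, take u₁ = u_E and u₂ = u. By Corollary 7, σ is bounded near the origin. Hence the solutions $\ell^{2a-2}u(\ell^az,\ell y)$ satisfy the hypothesis of that corollary uniformly for small ℓ.

Since a > 1/2, the scaling with ℓ = 1/4 maps Q₂ into Q₁. Each such scaling therefore reduces the oscillation of σ by the factor ϑ. This gives the stated rate. ∎

In particular, at each point of an edge of a cone other than the vertex, u_E is asymptotic to the PP-wave with a power rate. For spiral edges one first passes to the coordinate log z.

Finally, consider the patterns {x₁x₂ ≥ ε}, whose topology changes at ε = 0. By Proposition 8 each carries a unique normalized solution of polynomial growth. As ε → 0 from either side, these converge to the scale invariant solution of two opposite quadrants. This is the M-theory counterpart of the critical geometry of [9]. By Theorem 11 it appears at every right-angled crossing of two droplet edges.

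For a crossing at angle β, the argument of Corollary 9 shows that the exponent decreases strictly from 1 to 1/2 as β runs over (0, π). So, unlike in IIB theory, the relative scaling of z and y at the transition depends on the crossing angle.

## 5 Conclusion

We have classified the scale invariant LLM solutions of M-theory with finitely many edges. Apart from the two solutions u = const and u ∝ y, they correspond one to one with cones, up to rescaling. Among solutions of polynomial growth, a conical droplet forces scale invariance. The M5 and M2 fluxes within radius R grow as R^{1/a} and R^{2/a}, where a is a nonlinear eigenvalue of the cone.

Two questions remain open here. We have the exponent exactly for the half-plane and asymptotically for thin wedges, but not in closed form in general. Also, we proved that the solutions are smooth away from the edges and asymptotic to the PP-wave along them. We did not prove that the eleven dimensional metric is C^∞ across the edges.
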